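\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\capa}{\mathrm{Cap}}
\newcommand{\rl}{\rho_{\rm loop}}

\begin{document}
\title{Formation of Infinite Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations of string formation find that most of the string is infinite, but an analytic demonstration has been missing. I give one for the lattice algorithm with a relaxed geodesic rule, when its inverse temperature $\beta$ is sufficiently small. Infinite strings form with probability one, however the phases are biased, and their fractal dimension is two. As $\beta\to0$ the density in loops tends to a finite constant given by a random walk formula. The fraction of length in loops therefore falls off as the inverse of the total string density. The case of the strict geodesic rule remains open.
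\end{abstract}

\section{Motivation and Introduction}

Whether cosmic strings leave any trace in the present universe is largely decided when they form. A phase transition that breaks a $U(1)$ symmetry produces a tangle of strings \cite{kibble}, and the small loops in the tangle soon radiate away. What survives is descended from the strings that do not close. The simulations of Vachaspati and Vilenkin \cite{vv} found that these carry about 80\% of the length, that they are Brownian, and that the loops have a scale invariant distribution.

A simulation, however, cannot tell an infinite string from a loop larger than the box. In his lectures on defect formation, Vachaspati \cite{lectures} posed the analytic demonstration of infinite strings as an open problem. The difficulty is that a string cannot use the same segment twice, so it remembers its whole past. Random walk estimates \cite{sf} neglect this memory, and the field theory of Nahum and Chalker \cite{nc} is not rigorous. For a model with three phase values, Sheffield and Yadin \cite{sy} proved that there is a regime with long strings on every scale, but left the existence of an infinite string open. I know of no published proof for any of these algorithms.

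The lectures also describe the algorithm of Pogosian and Vachaspati \cite{pv}, in which the phase need not take the shortest path between neighboring sites. Longer paths are suppressed by an inverse temperature $\beta$. Their simulations showed the infinite string fraction rising as $\beta$ is lowered. They proposed fitting its approach to unity by a power law, but could not reach high enough densities to find the exponent. Here I prove that this model has infinite strings at small $\beta$, determine the exponent, and derive the Brownian relation between length and distance. The loop density turns out to saturate, much as it does in a thermal gas of strings above the Hagedorn density \cite{hagedorn}.

The closest rigorous work concerns the random interchange process. Elboim and Sly \cite{es} found infinite cycles there in five or more dimensions. Very recently Klippel \cite{klippel}, building on a proof of magnetization in the Heisenberg ferromagnet \cite{openai}, did so in three dimensions, and expressed the density of finite cycles asymptotically as a mean number of returns. A key idea of Refs.~\cite{klippel,openai} is that, once the closed loops are known, the hitting probabilities of the other lines are those of a Markov walk. Eq.~(\ref{tail}) below is the counterpart of that identity. Their theorems concern symmetric exchanges on a fixed lattice and do not apply to strings, which run one way through each plaquette in random numbers. I have also drawn on Ref.~\cite{dsz} for the strategy of combining an exact identity with resistance bounds on all scales, and on Refs.~\cite{gacs,rath} for hierarchies of bad blocks and their counting by binary trees.

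I first describe the model and state the results. Then I relate strings to random walks, and use the relation to show that regions depleted of long string are rare. The loop distribution and the Brownian property follow from this.

\section{String Formation on a Lattice}

\subsection{The Relaxed Geodesic Rule}

Independent phases $\alpha$ are laid down on the sites of an infinite cubic lattice of unit spacing. Their common distribution is arbitrary: it may be uniform, discrete or biased. If the phases at the ends of a link differ by $\delta\alpha$, the change along the link is taken to be $\Delta\alpha=\delta\alpha+2\pi n$. The integers $n$ are drawn independently with probabilities \cite{lectures,pv}
$$
P_n=\int_{n-1/2}^{n+1/2}dm\;2\sqrt{\pi\beta}\,e^{-\beta(\delta\alpha+2\pi m)^2}\ .
$$
Equivalently, each link carries an independent centered Gaussian variable $A$ of variance $1/2\beta$, and $n$ is the integer for which $|\Delta\alpha-A|\le\pi$. To see this, substitute $A=\delta\alpha+2\pi m$.

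Label the cells by $x\in\mathbb{Z}^3$, with $|x|=\max_i|x_i|$. Let $j(x,y)$ be the winding number of the face between neighboring cells, oriented from $x$ to $y$. Then
\be
|j(x,y)-NZ(x,y)|\le2\ ,\qquad N=\frac1{\pi\sqrt{2\beta}}\ ,
\label{jz}
\ee
where $Z$ is the oriented sum around the face of the link variables $A/2\pi N$. These have variance $1/4$, so the law of $Z$ does not depend on $\beta$.

Through each face pass $|j|$ distinguishable string segments, directed according to the sign of $j$. The number $j_x$ of segments leaving a cell equals the number entering it. As in Ref.~\cite{pv}, the entering and leaving segments are joined at random. All $j_x!$ choices are equally likely, and different cells are independent. The total length per unit volume is
$$
\rho=\E j_0=\frac{3}{\pi^{3/2}\sqrt\beta}+O(1)\ .
$$

\subsection{Results}

Let $\rl(R)$ be the mean number of segments leaving cell $0$ that lie on closed loops reaching distance $R$. It is an upper bound on the length density in loops of diameter at least $2R$. The density in all loops is $\rl=\rl(1)$, and the infinite string fraction is $f_\infty=1-\rl/\rho$. Let $n(l)$ be the number density of loops of length $l$. For a segment $a$, let $l_a(R)$ be the length of string, starting with $a$, needed to get a distance $R$ from the starting cell.

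The limit $\beta\to0$ is described by a Markov walk that follows the Gaussian flux $Z$. Its transition probabilities and its mean number of returns are
\be
p(x,y)=\frac{\max(Z(x,y),0)}{\sum_z\max(Z(x,z),0)}\ ,\qquad
\rho_*=\sum_{l\ge1}\E\,p^l(0,0)\ ,
\label{rhostar}
\ee
where $p^l$ is the $l$ step transition probability.

\medskip\noindent{\bf Theorem.} There is a $\beta_0>0$ such that the following hold for $\beta<\beta_0$ and any distribution of the phases.
\begin{itemize}
\item Infinite strings: These are present with probability one. Further, $0<\rho_*<\infty$, and $\rl\to\rho_*$ as $\beta\to0$. Hence
\be
1-f_\infty=\frac{\rho_*+o(1)}{\rho}=\Bigl(\frac{\pi^{3/2}}3\,\rho_*+o(1)\Bigr)\sqrt\beta\ .
\label{fraction}
\ee
\item Loop distribution: For every $\epsilon>0$ there is a $C_\epsilon$, independent of $\beta$, such that
\be
\rl(R)\le C_\epsilon R^{-1+\epsilon}\qquad(R\ge1)\ .
\label{looptail}
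\ee
For each $l$, we have $n(l)\to\E\,p^l(0,0)/l$ as $\beta\to0$.
\item Brownian strings: With probability one, every segment $a$ of every infinite string satisfies
\be
\lim_{R\to\infty}\frac{\ln l_a(R)}{\ln R}=2\ .
\label{brownian}
\ee
\end{itemize}

For comparison, Brownian loops with the scale invariant distribution $dR/R^4$ would give $\rl(R)\propto1/R$.

In what follows, $C$ and $c$ are positive absolute constants that may change from line to line, and $R$ is an integer. A ``path'' is a sequence of neighboring cells.

\section{Strings and Random Walks}

In this section the windings are held fixed and only the joining is random.

\subsection{Networks}

A {\it network} consists of a finite set of cells $\Lambda$ and a finite set of directed segments. The tail $a^-$ and head $a^+$ of a segment are either attached to two neighboring cells of $\Lambda$, or one is attached and the other is {\it free}. Every cell has as many heads as tails. A joining splits the network into closed loops and {\it open strings}, which run from a free tail to a free head.

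The basic example, the ``network of $\Lambda$'', consists of all segments with an end in $\Lambda$, the ends outside being regarded as free. To {\it cut} a segment $a$ with both ends attached is to replace it by two halves: $a'$ from $a^-$ to a free head, and $a''$ from a free tail to $a^+$.

Join a network uniformly at random. Prescribe some of the free tails, and let $H$ be the union of the open strings that start from them. Then $H$ is again a network. A given value of $H$ occurs precisely when its segments are joined among themselves and form no closed loop. So, {\it given $H$, its joining is uniform among those without closed loops.}

Let $h_x$ be the number of segments of $H$ leaving $x$. The {\it walk on $H$} leaves a cell along one of these segments, chosen uniformly and without memory, and stops at a free head. It stops with probability one, since every segment lies on an open string. Let $g_H(x,y)$ be the mean number of visits to $y$ by the walk from $x$, counting the start, divided by $h_y$. This is the mean number of passages along any one segment leaving $y$. We put $g_H(x,y)=0$ if $h_xh_y=0$. Functions on $\Lambda$ are taken to vanish at free ends. With
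$$
({\cal L}u)(x)=\sum_{a\in H:\ a^-=x}[u(x)-u(a^+)]
$$
we have ${\cal L}g_H(\cdot,y)=\delta_y$ whenever $h_y>0$.

\subsection{Exchanging Partners}

If $s\in H$ has a free tail and $b\in H$ has an attached tail, then
\be
\Prob(b\mbox{ lies on the string starting with }s\mid H)=g_H(s^+,b^-)\ .
\label{tail}
\ee
To prove this, take two segments $b_1,b_2\in H$ leaving the same cell $x$. If they lie on different strings, exchange their predecessors. This operation is its own inverse and creates no closed loop. It pairs the joinings in which the string of $s$ contains only $b_1$ with those in which it contains only $b_2$. So the probability in eq.~(\ref{tail}) has a common value $q(x)$ for all segments leaving $x$. The string leaves $x$ as often as it enters, and hence
$$
h_xq(x)=\delta_{s^+,x}+\sum_{a\in H:\ a^+=x}q(a^-)\ .
$$
The function $g_H(s^+,\cdot)$ solves the same equations. The solution is unique because the walk stops, and this proves eq.~(\ref{tail}).

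There are two consequences. First, for distinct $a,b\in H$ with attached tails,
\be
\Prob(b\mbox{ comes after }a\mbox{ on the same string}\mid H)\le g_H(a^+,b^-)\ .
\label{follow}
\ee
We may suppose that $a^+$ is attached. Cut $a$, and consider the loop-free joinings of the cut network. The loop-free joinings of $H$ are those in which the string of $a''$ does not end with $a'$. By eq.~(\ref{tail}) they form a fraction $1-r$, where $r$ is the probability that the walk on $H$ from $a^+$ passes along $a$. The joinings with $b$ on the string of $a''$ form a fraction $g'$, the mean number of passages along $b$ before the first passage along $a$. The probability in eq.~(\ref{follow}) is thus at most $g'/(1-r)$. This equals $g_H(a^+,b^-)$, since the walk starts afresh after passing along $a$.

The second consequence concerns the closing of a string. In a uniformly joined network, follow the string from a segment $a$. Stop before it closes, by a rule that depends only on what has been seen. Let $\tau$ be the piece seen, which starts with $a$ and ends in a cell $y$. Given $\tau$, the remaining choices form a uniform joining of a new network, in which $\tau$ is replaced by $a'$ and a segment from a free tail to $y$. The original string closes exactly when the string of this new segment ends with $a'$. So, with $H$ the union of all open strings of the new network,
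\be
\Prob(a\mbox{ lies on a closed loop}\mid\tau,H)=g_H(y,a^-)\ .
\label{close}
\ee
This $H$ contains all strings that start from the original free tails in the network with $a$ cut. When $a$ lies on a closed loop, these are simply the open strings of the original network.

\subsection{Capacities}

Define the gradient energy of a function, and the capacity of a set $\Gamma\subset\Lambda$, by
$$
D_H(\phi)=\sum_{a\in H}[\phi(a^+)-\phi(a^-)]^2\ ,\qquad
\capa_H(\Gamma)=\inf\{D_H(\phi):\phi\ge1\mbox{ on }\Gamma\}\ .
$$
Both increase when segments are added. In any network, for $u\ge0$, $0<t\le\infty$ and $u_t=\min(u,t)$,
\be
\tfrac12D_H(u_t)\le\sum_xu_t(x)\,({\cal L}u)(x)\ .
\label{energy}
\ee
Indeed, let $\Phi(v)=\int_0^v\min(w,t)\,dw$. Since $0\le\Phi''\le1$,
$$
\Phi(w)-\Phi(v)-\Phi'(v)(w-v)\ge\tfrac12[\Phi'(w)-\Phi'(v)]^2\ .
$$
Put $v=u(a^-)$ and $w=u(a^+)$, and sum over segments. The terms in $\Phi$ cancel because heads and tails balance, leaving eq.~(\ref{energy}).

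If $g_H(x,y)>0$, it follows that
\be
g_H(x,y)\le\frac2{\capa_H(\Gamma)}\quad\mbox{for some path $\Gamma\subset\Lambda$ from $x$ to $y$.}
\label{gcap}
\ee
Take $u=g_H(\cdot,y)$ and $t=u(x)$. Eq.~(\ref{energy}) gives $D_H(u_t/t)\le2/t$, so we only need a path from $x$ to $y$ on which $u\ge t$. This is the maximum principle. Consider the cells that can be reached from $x$ along $H$ without $u$ falling below $t$. If $y$ were not among them, ${\cal L}u$ would vanish on them. From those where $u$ is largest, every segment would then lead to another such cell, and the walk could never stop.

Capacity also controls the number $M_S$ of strings of $H$ that visit a set $S\subset\Lambda$. Let $\mu$ be a probability measure on $S$, and suppose that
\be
\mu(\phi)^2\le W D_H(\phi)\quad\mbox{for all }\phi\ .
\label{mu}
\ee
This forces $h_x>0$ wherever $\mu(x)>0$. I claim that
\be
\E(M_S\mid H)\ge\frac1{4W}\ .
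\label{many}
\ee
Give each segment leaving $x$ the weight $\mu(x)/h_x$, and let $V_\sigma$ be the total weight of the string $\sigma$. As $\sum V_\sigma=1$, the Schwarz inequality gives $1/M_S\le\sum V_\sigma^2$. Consider pairs of segments leaving $x$ and $y$ respectively, with the second equal to the first or after it on the same string. By eq.~(\ref{follow}), their mean number is at most
$$
h_x\delta_{xy}+h_y\sum_{a^-=x}g_H(a^+,y)=h_xh_y\,g_H(x,y)\ .
$$
Hence $\E(1/M_S\mid H)\le2\mu(u)$, where $u=\sum_yg_H(\cdot,y)\mu(y)$. Since ${\cal L}u=\mu$, eqs.~(\ref{energy}) and (\ref{mu}) give $\mu(u)^2\le2W\mu(u)$. So $\E(1/M_S\mid H)\le4W$, and Jensen's inequality gives eq.~(\ref{many}).

\subsection{Shuffling}
\label{shuffle}

From now on, $K$ denotes the union of the open strings that enter from outside $\Lambda$, in the network of $\Lambda$ with at most one segment cut. At most one open string is missing from $K$. Let $k_x$ be the number of segments of $K$ leaving $x$.

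Fix $S\subset\Lambda$ with $J=\sum_{x\in S}j_x>0$, and fix $0<\eta<1$. Let $B$ be the event that $k_x\le(1-\eta)j_x$ for all $x\in S$. The main estimate is that cells are unlikely to be both depleted and well connected:
\be
\Prob\bigl(B\mbox{ occurs and eq.~(\ref{mu}) holds for }H=K\bigr)\le3J\,e^{-\eta/4W}\ .
\label{key}
\ee

Condition on the joinings outside $S$. Call a segment leaving a cell of $S$ {\it final} if it leads to a free head without entering any cell of $S$. Let $m\le J$ be the number of final segments. Each of them lies on an open string, and each open string that visits $S$ contains exactly one. So $M_S\le m$, and all but at most one of the final segments belong to $K$.

Now shuffle the outgoing segments of each $x\in S$ into a deck of cards. Trace the strings of $K$ one after another, and on each arrival at $x$ take the top unused card. This gives the correct distribution, and the segments of $K$ leaving $x$ are the top $k_x$ cards. On $B$, therefore, all but one of the final segments lie in the top fraction $1-\eta$ of their decks. For $m\ge1$ this has probability at most $m(1-\eta)^{m-1}\le3Je^{-\eta m}$, and the last bound is trivial for $m=0$. Hence
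$$
\E\bigl[1_B\,e^{\eta M_S}\bigr]\le3J\ .
$$
Both conditions in eq.~(\ref{key}) are determined by $K$. When the second holds, eq.~(\ref{many}) gives $\E(e^{\eta M_S}\mid K)\ge e^{\eta/4W}$. This proves eq.~(\ref{key}).

\section{Coarse Graining}

We now average over the windings as well. The estimates will be uniform in the finite set $\Lambda$. The cut segment, if there is one, may be chosen in any way that does not involve the joinings.

\subsection{Good and Bad Blocks}

Let $\delta_0\le2^{-20}$ be a small absolute constant, let $N\ge\delta_0^{-4}$, and fix
$$
N^{-1/4}\le\delta\le\delta_0\ .
$$
In particular $\delta N\ge4$. A face is {\it thin} if it belongs to a cell of $\Lambda$ and is crossed by fewer than $\delta N/4$ uncut segments of $K$. A cell, inside $\Lambda$ or not, is {\it bad} if it has a thin face, and {\it good} otherwise.

A cell is {\it regular} if $2\delta\le|Z|\le1/2\delta$ on all its faces, so that $\delta N\le|j|\le N/\delta$ there. A cell is irregular with probability at most $C\delta$. Cells whose coordinates agree modulo 2 share no link, so $s$ given cells are all irregular with probability at most $(C\delta)^{s/8}$.

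A thin face of a regular cell carries at least $\delta N/2\ge2$ segments that are not in $K$. It cannot lie on the boundary of $\Lambda$, where at most one segment is missing from $K$. Since heads and tails balance in $K$, and $j_x\le3N/\delta$, we conclude that
\be
x\mbox{ regular and bad}\quad\Longrightarrow\quad x\in\Lambda\ \mbox{ and }\ k_x\le(1-\delta^2/6)\,j_x\ .
\label{depleted}
\ee

The blocks of level $0$ are the cells. The blocks of level $m$ tile the lattice, each being a cube of $\nu_m^3$ blocks of level $m-1$, its ``children''. We take $\nu_m=m+20$. The side $L_m=\nu_1\cdots\nu_m$ then grows faster than any exponential, so that
$$
C^m=L_m^{o(1)}\ ,\qquad L_{m+1}=L_m^{1+o(1)}\ .
$$
A block is bad if at least two of its children are bad, and good otherwise. There are finitely many bad cells, so all blocks of high enough level are good.

We will need the fact that a three dimensional rectangular grid, with sides at least 3, stays connected when two sites are deleted.\footnote{In each direction choose a layer with no deleted site. The three layers form a connected set. One of the three lattice lines through any remaining site has no deleted site, and it meets this set.}

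\subsection{Block Averages}

For a function $\phi$ on the cells, let $I_U(\phi)$ be the sum of its squared differences across those faces between cells of $U$ that are not thin. Write $I(\phi)$ when $U$ is the whole lattice. If $\phi$ vanishes outside $\Lambda$,
\be
I(\phi)\le\frac4{\delta N}\,D_K(\phi)\ .
\label{id}
\ee
For a good cell put $\phi_x=\phi(x)$. For a good block $Q$, let $\phi_Q$ be the average of $\phi_P$ over its good children $P$.

There is an absolute constant $C_1$ such that, with $r_m=C_1^m/L_m$, the following hold for every good block $Q$ of level $m$.
\begin{itemize}
\item If $Q'$ is a good block of level $m$ sharing a face with $Q$, then
\be
(\phi_Q-\phi_{Q'})^2\le r_m\,I_{Q\cup Q'}(\phi)\ .
\label{side}
\ee
\item Let $U$ be $Q$, or the union of $Q$ with any adjacent block of level $m$. Let $P$ be a good block of level $m-1$, joined to a good child of $Q$ by a chain of adjacent good blocks of level $m-1$ in $U$. Then
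\be
(\phi_P-\phi_Q)^2\le r_m\,I_U(\phi)\ .
\label{down}
\ee
\end{itemize}

We first prove eq.~(\ref{side}) by induction, with a coefficient $r_m'=C_0^m/L_m$. The case $m=0$ is immediate. For $m\ge1$ write $\nu=\nu_m$, and let $\Sigma$ be the sum of $(\phi_P-\phi_{P'})^2$ over adjacent good blocks of level $m-1$ in $U$. The induction hypothesis gives $\Sigma\le6r'_{m-1}I_U$. Two blocks joined by a chain have averages that differ by at most
$$
\omega=(2\nu^3\Sigma)^{1/2}\ .
$$

Take $U=Q\cup Q'$. It has at most two bad children, so the good ones are all joined by chains. The children form $\nu^2$ rows of length $2\nu$ running through both blocks. Discard two rows, including any that contain a bad child. This changes each of the averages $\phi_Q$ and $\phi_{Q'}$ by at most $3\omega/\nu^2$. In a remaining row, two blocks $\nu$ steps apart differ by at most $(\nu\Sigma_{\rm row})^{1/2}$, where $\Sigma_{\rm row}$ is the part of $\Sigma$ from that row. Averaging over rows,
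$$
|\phi_Q-\phi_{Q'}|\le\frac{6\omega}{\nu^2}+\Bigl(\frac{\nu\Sigma}{\nu^2-2}\Bigr)^{1/2}\le C\Bigl(\frac\Sigma\nu\Bigr)^{1/2}\ .
$$
This closes the induction. The factor $1/\nu$ gained here is what distinguishes three dimensions from two.

The bound by $\omega$ also gives eq.~(\ref{down}) with the coefficient $12\nu_m^3r'_{m-1}$. Both coefficients are at most $r_m$ if $C_1$ is large enough.

Suppose that $Q$ has level $n$, that it and all its ancestors are good, and that $\phi$ vanishes outside $\Lambda$. The averages over the ancestors tend to zero, since the weight of each cell does. Summing eq.~(\ref{down}) over the ancestors gives
\be
|\phi_Q|\le\sum_{m>n}\bigl(r_mI(\phi)\bigr)^{1/2}\ .
\label{up}
\ee

\subsection{Rarity of Bad Blocks}

We now show that every block $Q$ of level $n$ satisfies
\be
\Prob(Q\mbox{ is bad})\le\delta^{\,2^n/20}\ .
\label{rare}
\ee

Suppose first that $Q$ is bad and all its ancestors are good. The idea is to find $2^n$ bad cells in $Q$ that are well connected to the outside. We construct pairs $(P,P^*)$ of adjacent blocks with $P$ bad and $P^*$ good. The first pair is $(Q,Q^*)$, where $Q^*$ is an adjacent child of the same parent. It is good because the parent is good.

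Given a pair of level $m\ge1$, consider the grid of children of $P$ and $P^*$. Delete the bad child of $P^*$ if there is one. Let ${\cal C}$ be the connected cluster of good children that contains those of $P^*$. The remaining children that border on ${\cal C}$ are bad children of $P$, and there are at least two of them. Otherwise, after at most one further deletion, the grid would still be connected and would consist of ${\cal C}$ alone. This is impossible because $P$ has at least two bad children.

Choose two such bad children $P_1,P_2$, with neighbors $P_1^*,P_2^*\in{\cal C}$. These are the next two pairs. By eq.~(\ref{down}),
$$
|\phi_{P_i^*}-\phi_{P^*}|\le(r_mI_{P\cup P^*})^{1/2}\ .
$$
The construction ends with a set $S$ of $2^n$ bad cells $x$, each next to a good cell $x^*$. The face between them is not thin, so $|\phi(x)-\phi(x^*)|\le(r_0I_{\{x,x^*\}})^{1/2}$.

At level $m$ there are $2^{n-m}$ distinct pairs, and their energies add up to at most $6I(\phi)$. Add the above bounds along the branch leading to $x$, average over $x$ using the Schwarz inequality, and apply eq.~(\ref{up}) to $Q^*$. For $\phi$ vanishing outside $\Lambda$ this gives
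\be
\frac1{2^n}\sum_{x\in S}|\phi(x)|\le\Bigl(\frac{6I(\phi)}{2^n}\Bigr)^{1/2}\sum_{m=0}^\infty(2^mr_m)^{1/2}\le C\Bigl(\frac{I(\phi)}{2^n}\Bigr)^{1/2}\ .
\label{tree}
\ee

The number of possible sets $S$ is at most $\prod_{m=1}^n(\nu_m^6)^{2^{n-m}}\le C^{2^n}$, and each has $2^{2^n}$ subsets. Some subset $S'$, containing at least half of $S$, is either entirely irregular or entirely regular. For a given $S'$, the first case has probability at most $(C\delta)^{2^n/16}$.

In the second case, eq.~(\ref{depleted}) shows that the event $B$ occurs for $S'$ with $\eta=\delta^2/6$. By eqs.~(\ref{id}) and (\ref{tree}), the uniform measure on $S'$ satisfies eq.~(\ref{mu}) with $W=C/(2^n\delta N)$. Conditioning on the link variables and phases, eq.~(\ref{key}) bounds the probability by
$$
9\cdot2^n\,\frac N\delta\,\exp(-c\,2^n\delta^3N)\le\bigl(CN^{5/4}e^{-cN^{1/4}}\bigr)^{2^n}\le(C\delta)^{2^n}\ .
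$$
Altogether, $Q$ is bad with all its ancestors good with probability at most $(C\delta^{1/16})^{2^n}$.

Now let $Q$ be any bad block. Among $Q$ and its ancestors there is a highest bad block, to which this estimate applies. Summing over its level gives eq.~(\ref{rare}) if $\delta_0$ is small enough.

\subsection{Capacity of a Path}

For a block $Q$ of level $n$, let $Q^+$ be the cube of 27 blocks of level $n$ centered on it, and suppose that these are all good. Let $\Gamma$ be a path that starts in $Q$ and gets a distance $L_n$ from its starting point. Then, for every function $\phi$,
\be
\min_\Gamma\phi\le\phi_Q+\bigl(C^{n+1}I_{Q^+}(\phi)/L_n\bigr)^{1/2}\ .
\label{path}
\ee

Call a path an $m$-path if one coordinate takes exactly $L_m$ values on it and none takes more. An initial part of $\Gamma$ is an $n$-path lying in $Q^+$.

Consider an $m$-path lying in good blocks of level $m\ge1$. It meets at most 8 of them, and so at most 8 bad blocks of level $m-1$. It completely crosses at least $\nu_m-1$ parallel layers of blocks of level $m-1$. Choose $\nu_m-9$ of these layers in which it meets no bad block. In each, take a piece that stays in the layer and crosses it, and shorten this piece to an $(m-1)$-path.

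Repeating down to level $0$, we obtain a set $T\subset\Gamma$ of $\prod_{m=1}^n(\nu_m-9)\ge2^{-n}L_n$ cells. For $x\in T$ and $m\le n$, the block $P_m(x)$ of level $m$ containing $x$ is good. Different chosen $m$-paths share no block of level $m$, so such a block contains at most $L_m$ cells of $T$. The average of $I_{P_m(x)}$ over $T$ is therefore at most $2^nL_mI_{Q^+}/L_n$. By eq.~(\ref{down}), the average of $|\phi(x)-\phi_{P_n(x)}|$ is at most
$$
\sum_{m=1}^n\bigl(C_1^m\,2^nI_{Q^+}/L_n\bigr)^{1/2}\ .
$$
At most three applications of eq.~(\ref{side}) lead from $P_n(x)$ to $Q$, and eq.~(\ref{path}) follows.

Suppose also that the ancestors of $Q$ are good and that $\Gamma\subset\Lambda$. Since $\sum_{m>n}r_m^{1/2}\le Cr_n^{1/2}$, eqs.~(\ref{id}), (\ref{up}) and (\ref{path}) give
\be
\capa_K(\Gamma)\ge\delta N L_n/C^{n+1}\ .
\label{pathcap}
\ee
By eq.~(\ref{rare}), this holds for all such paths at once, except with probability $28\,\delta^{2^n/20}$.

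\section{Loop Distribution}

\subsection{Large Loops}

Let $L_n\le R<L_{n+1}$ with $n\ge8$, and let $\Lambda$ be a much larger cube. Choose $a$ uniformly among the segments leaving cell $0$, if there are any, and cut it. Let $\gamma$ be the least value of $\capa_K$ over paths from $0$ to distance $R$, and put $Y=\min(1,2/\gamma)$.

Apply eq.~(\ref{close}), stopping when the string first reaches distance $R$. There $H\supset K$, so eq.~(\ref{gcap}) bounds the closing probability by $Y$. The loops inside $\Lambda$ therefore contribute at most
$$
\E(j_0Y)\le C\,[\E(NY)^2]^{1/2}
$$
to $\rl(R)$. Put $s_n=2C^{n+1}/L_n$, with the constant of eq.~(\ref{pathcap}), and $q=2^n/20>9$. Then
$$
\Prob(NY>s_n/\delta)\le28\,\delta^q\qquad(N^{-1/4}\le\delta\le\delta_0)\ .
$$
Integrate this bound, and use $NY\le N$ beyond its range. The result is
$$
\E(NY)^2\le Cs_n^2+28N^{2-q/4}\le Cs_n^2+28\,\delta_0^{\,q-8}\le Cs_n^2\ .
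$$
Since $s_n=R^{-1+o(1)}$, letting $\Lambda$ grow proves eq.~(\ref{looptail}) for $R\ge L_8$, uniformly in $\beta$.

\subsection{Small Loops}

Now fix $R$, take $\Lambda=\{|x|<R\}$ with no cut, and let $N\to\infty$ with the same variables $Z$. Constants in this subsection may depend on $R$. The number of segments leaving $0$ on loops inside $\Lambda$ is $X_R=j_0-k_0$, and
$$
\rl=\E X_R+\rl(R)\ .
$$
Let $G_R$ be the mean number of visits to $0$, counting the start, that the walk (\ref{rhostar}) makes before leaving $\Lambda$. We will show that
\be
\E X_R\to\E G_R-1\ .
\label{small}
\ee

Use the deck of Sec.~\ref{shuffle} with $S=\{0\}$, and let $M$ be the number of final segments. The open strings use the deck exactly as far as the last final card. The other $j_0-M$ cards are equally likely to fall in each of the $M+1$ gaps left by the final cards. So
\be
\E X_R=\E\,\frac{j_0+1}{M+1}-1\ .
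\label{gaps}
\ee

To estimate $M$ we use a telescoping sum familiar from rotor walks \cite{hp}. Let $\psi(x)$ be the probability that the walk on {\it all} the segments, started at $x$, leaves $\Lambda$ before hitting $0$. Thus $\psi(0)=0$, and here $\psi=1$ outside $\Lambda$. Put a shuffled deck in each cell $x\ne0$, and follow the $j_0$ strings from $0$ until they return or leave. Summing the changes in $\psi$ along them gives
$$
M=M_0+\sum_{x\ne0}\ \sum_{a\ {\rm used\ at}\ x}[\psi(a^+)-\psi(x)]\ ,\qquad M_0=\sum_{a^-=0}\psi(a^+)\ .
$$
Each inner sum runs over the top part of a deck whose full sum is zero. Hoeffding's inequality \cite{hoeffding} applies to $i$ terms drawn without replacement from a list with mean zero and range at most one. It states that their sum exceeds $t$ in magnitude with probability at most $2e^{-2t^2/i}$. Apply it to every top part of every deck. Apart from an event whose probability vanishes faster than any power of $N$, all $j_x$ in $\Lambda$ are below $N^{1.1}$ and
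$$
|M-M_0|\le CN^{0.58}\ .
$$

We also need $M_0$ to be large. On each of the three positive axes, take the least value of $|j|$ over the $R$ faces between $0$ and the outside. Let $w$ be the largest of these three numbers, and define $w_Z$ in the same way from $Z$. Eq.~(\ref{energy}) with $u=1-\psi$ gives
$$
M_0\ge\tfrac12D(u)\ge\frac w{2R}\ .
$$
Among any three distinct faces, each has a link not shared with the others. Hence $\Prob(w_Z\le t)\le Ct^3$, and so $w\ge N^{0.6}$ except with probability $CN^{-1.2}$.

The exceptional events contribute $O(N^{-0.1})$ to eq.~(\ref{gaps}). Outside them,
$$
\frac{j_0+1}{M+1}=(1+o(1))\,\frac{j_0}{M_0}\ ,\qquad
\frac{j_0}{M_0}\le\frac C{w_Z}\sum_y|Z(0,y)|\ .
$$
The last bound is integrable by the Schwarz inequality. The ratio $j_0/M_0$ is the mean number of visits to $0$ by the walk on all the segments, whose transition probabilities tend to $p$ by eq.~(\ref{jz}). The limiting walk leaves $\Lambda$ from every cell, because $Z$ is conserved and, almost surely, nowhere zero. So $j_0/M_0\to G_R$, and dominated convergence gives eq.~(\ref{small}).

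\subsection{The Infinite String Fraction}

For $R\ge L_8$ we have $\E X_R\le\E X_{L_8}+C$. By eq.~(\ref{small}), $\E G_R$ is then bounded in $R$. Since $\E G_R-1$ increases to $\rho_*$, this constant is finite. It is positive because one large link variable makes $Z$ circulate through the four cells around that link.

Letting $\beta\to0$ and then $R\to\infty$ in $\rl=\E X_R+\rl(R)$, we find $\rl\to\rho_*$. This is eq.~(\ref{fraction}). The phases have entered only through eq.~(\ref{jz}), so the convergence is uniform in their distribution.

We can now fix $\beta_0$ so that $\rl<\rho_*+1<\rho$ for $\beta<\beta_0$. This extends eq.~(\ref{looptail}) to all $R\ge1$, and shows that an infinite string passes through cell $0$ with positive probability. The strings are a translation covariant function of independent, identically distributed variables. By ergodicity, infinite strings are present with probability one.

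Finally, $l\,n(l)$ is the mean number of sequences of $l$ distinct segments, the first leaving $0$, that are joined into a loop. Fix a closed path of $l$ steps that follows the direction of $Z$. There are $(1+o(1))\prod j(x_i,x_{i+1})$ sequences along it, each joined with probability $(1+o(1))\prod j_{x_i}^{-1}$. Fatou's lemma gives $\liminf l\,n(l)\ge\E\,p^l(0,0)$. The sum over $l$ of $l\,n(l)$ converges to the finite sum of these lower bounds, so each term converges to its lower bound.

\section{Brownian Strings}

\subsection{Typical Regions}

Fix $\beta<\beta_0$ and a small $\epsilon>0$, and take $\delta=\delta_0$. I write $X\lesssim Y$ if $X\le R^{C\epsilon}Y$ for all large $R$. How large $R$ must be may depend on $\beta$ and $\epsilon$.

Let $\Lambda\subset\{|x|<9R\}$, and let $K$ be the union of its open strings, with no cut. Let $n_0$ be the largest level with $L_{n_0}\le R^\epsilon$. Define ${\cal G}$ as the event that all 27 blocks of $Q^+$ are good, for every block $Q$ of level at least $n_0$ that meets $\Lambda$. Since $2^{n_0}/\ln R\to\infty$, eq.~(\ref{rare}) shows that the probability of failure vanishes faster than any power of $R$.

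Excluding a set of probability at most $R^{-10}$, we may therefore fix the phases and link variables so that two conditions hold. First, $|\Delta\alpha|\le R^\epsilon$ within distance $10R$, so that $j_x\lesssim1$ there. Second, ${\cal G}$ fails with conditional probability at most $R^{-10}$. Probabilities below are conditional on these variables unless I say otherwise.

On ${\cal G}$, eq.~(\ref{pathcap}) shows that a path with ends a distance $d\ge R^\epsilon$ apart has $\capa_K\gtrsim d$. By eq.~(\ref{gcap}), whenever $D_H\ge D_K/2$ we then have
\be
\min\bigl(1,g_H(x,y)\bigr)\lesssim\frac1{1+|x-y|}\ .
\label{green}
\ee
We use this together with a simple remark. If an event has conditional probability $g$, the probability that it occurs and $g\le t$ is at most $t$.

Let $d_{ab}=|a^--b^-|$. If we cut $a$, the union $H$ of all open strings contains $K$, with $a$ possibly replaced by its halves. Hence $D_H\ge D_K/2$, and eqs.~(\ref{tail}) and (\ref{green}) give
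\be
\Prob(\mbox{the string from $a$ reaches $b$ within }\Lambda)\lesssim(1+d_{ab})^{-1}\ .
\label{reach}
\ee
In eq.~(\ref{close}) we have $H\supset K$ whenever the string closes. So, given $\tau$, the probability that the string closes and ${\cal G}$ occurs is $\lesssim(1+|y-a^-|)^{-1}$. For loops inside $\Lambda$ and $d\le R$, it follows that
\begin{align}
\Prob(a\mbox{ is on a loop of diameter}>d)&\lesssim d^{-1}\ ,\label{one}\\
\Prob(a,b\mbox{ are on two different such loops})&\lesssim d^{-2}\ ,\label{two}\\
\Prob(a,b\mbox{ are on the same loop})&\lesssim(1+d_{ab})^{-2}\ .\label{same}
\end{align}
For eq.~(\ref{one}), stop at distance $d/2$. For eq.~(\ref{two}), condition on the loop through $a$ and delete it. This leaves a uniformly joined network with the same $K$, in which the argument can be repeated for $b$. For eq.~(\ref{same}), stop after passing $b$ and use eq.~(\ref{reach}).

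\subsection{Upper Bound on the Length}

Take $\Lambda=\{|x|<R\}$, and sum eq.~(\ref{reach}) over all $b$ and all $a$ leaving $0$. This shows that the sum of $l_a(R)$, over those $a$ that lie on infinite strings, has mean $\lesssim R^2$. By Markov's inequality, the unconditional probability that one of them exceeds $R^{2+C\epsilon}$ is at most $R^{-\epsilon}$.

Apply the Borel--Cantelli lemma along $R=2^i$. Since $l_a(R)$ increases with $R$ and $\epsilon$ is arbitrary, the upper limit in eq.~(\ref{brownian}) is at most 2.

\subsection{Lower Bound on the Length}

If the strings were straighter than Brownian, too many of them would cross a thick shell. Take $\Lambda=\{R<|x|<9R\}$, and let $M$ be the number of open strings that run from the inner cube to the outside. We will show that, unconditionally,
\be
\E M\lesssim R\ .
\label{cross}
\ee

Let $u(x)$ be the probability that the walk on $K$ from $x$ leaves outward. In this subsection functions are defined on the whole lattice, with $u=0$ on the inner cube and $u=1$ outside. Write $\nabla u(a)=u(a^+)-u(a^-)$. By eq.~(\ref{tail}), $\bar M=\E(M\mid K)$ is the sum of $\nabla u$ over the segments entering from the inner cube.

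No net flux crosses a closed surface. So $\sum_{a\in K}\nabla\phi=0$ for every $\phi$ that is constant on the inner cube and constant outside. The sum of $\nabla u$ over the segments of $K$ leaving any cell of $\Lambda$ vanishes. Taking $\phi=u$, the sum over the segments entering from outside must then be $-\bar M$. Hence $\sum_K\chi(a^-)\nabla u=-\bar M$ for every $\chi$ equal to 0 on the inner cube and 1 outside. Taking $\phi=u^2$ and $\phi=\chi u$ now gives
\be
\sum_{a\in K}(\nabla u)^2=2\bar M\ ,\qquad
\bar M=\sum_{a\in K}u(a^+)\nabla\chi(a)\ .
\label{flux}
\ee
Let $\chi$ rise linearly in $|x|$ from 0 to 1 across the middle shell $4R\le|x|\le6R$, so that $|\nabla\chi|\le1/R$.

We first show that $u$ varies slowly on ${\cal G}$. In a cell of $\Lambda$ with $k_x=0$, define $u$ by copying its value from a good cell in the same block of level $n_0$. These values do not enter $I(u)$, and eq.~(\ref{flux}) gives $I(u)\le2\bar M$. Let $n_1$ be the largest level with $L_{n_1}\le R/10$. Consider a block $Q$ of level $n_0\le n\le n_1$ within distance $R$ of the middle shell, and a cell $x\in Q$ with $k_x>0$.

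By the maximum principle, there is a path from $x$ to the boundary of $\Lambda$ on which $u\ge u(x)$, and another on which $u\le u(x)$. Eq.~(\ref{path}), applied to $\pm u$, gives
$$
(u(x)-u_Q)^2\lesssim I_{Q^+}(u)/L_n\ .
$$
The copied values obey the same bound. Let $\omega(Q)$ be the difference between the largest and smallest values of $u$ on $Q^+$. Using eq.~(\ref{side}) as well, and summing over the blocks of level $n$ that meet the middle shell, we get
\be
\sum_Q\omega(Q)^2\lesssim\bar M/L_n\ .
\label{osc}
\ee

Now write the second sum in eq.~(\ref{flux}) as a sum over all segments minus a sum over closed loops. The sum of $\nabla\chi$ around a closed path vanishes. So a closed path of length $l$ inside $Q^+$ contributes at most $l\,\omega(Q)/R$ in magnitude. There are three kinds of term.
\begin{itemize}
\item All segments, and loops of diameter at most $L_{n_0}$: In the sum over all segments, replace $u(a^+)$ by $\frac12[u(a^+)+u(a^-)]$, which makes the sum linear in $j$. The flux $j$ is a superposition of currents $\Delta\alpha/2\pi$, each circulating through the four cells around one link. These circuits, the error in the replacement, and the small loops together contribute
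$$
\lesssim\frac1R\sum_{Q\ {\rm of\ level}\ n_0}\omega(Q)\lesssim(R\bar M)^{1/2}\ .
$$

\item Loops with diameter in $(L_{n-1},L_n]$, where $n_0<n\le n_1$: A loop that contributes lies in $Q^+$ for some $Q$ of level $n$ meeting the middle shell. Let $X(Q)$ be the total length of such loops in $Q^+$. By eq.~(\ref{osc}), their contribution is $\lesssim(\bar M\,\Xi_n)^{1/2}$, where
$$
\Xi_n=\frac1{R^2L_n}\sum_QX(Q)^2\ .
$$
Eqs.~(\ref{two}) and (\ref{same}) give $\E X(Q)^2\lesssim L_n^6/L_{n-1}^2+L_n^4\lesssim L_n^4$. There are at most $C(R/L_n)^3$ blocks, so $\E\,\Xi_n\lesssim R$.

\item Larger loops: Since $0\le u\le1$, these contribute at most $X/R$, where $X$ is their total length. Eq.~(\ref{one}) gives $\E X\lesssim R^3/L_{n_1}\lesssim R^2$.
\end{itemize}
There are fewer than $\ln R$ levels. On ${\cal G}$ we therefore have
$$
\bar M\lesssim\bar M^{1/2}\Bigl(R+\sum_n\Xi_n\Bigr)^{1/2}+\frac XR\ ,
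\qquad\mbox{so that}\qquad
\bar M\lesssim R+\sum_n\Xi_n+\frac XR\ .
$$
As ${\cal G}$ is determined by $K$, this gives $\E(M1_{\cal G})\lesssim R$. The excluded events have total probability at most $2R^{-10}$. They contribute negligibly, because $M$ is at most the number of segments leaving the inner cube, which has second moment $O(R^4)$. This proves eq.~(\ref{cross}).

Finally, suppose that $a$ starts in the inner cube and $l_a(10R)\le t$. Then one of the first $t$ segments of its string begins a crossing of $\Lambda$. There are thus at most $tM$ such segments $a$. By translation invariance, the unconditional probability that one of them leaves cell $0$ is at most
$$
t\,\E M/R^3\lesssim t/R^2\ .
$$
For $t=R^{2-C\epsilon}$, with $C$ large enough, this is at most $R^{-\epsilon}$. The Borel--Cantelli argument used above shows that the lower limit in eq.~(\ref{brownian}) is at least 2. Both bounds hold for every starting cell, by translation invariance, and the theorem is proved.

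\section{Directions}

At small $\beta$, two features of the numerical picture are now established: infinite strings form, and they have the Brownian exponent. For the third, the scale invariance of the loops, I have proved only the upper bound (\ref{looptail}). The law $n(l)\propto l^{-5/2}$ would follow in the limit $\beta\to0$ if the return probability $\E\,p^l(0,0)$ were shown to fall off as $l^{-3/2}$ for even $l$. This is a question about a Markov walk alone.

The argument gives only a very small $\beta_0$, which I have not evaluated. In particular, it does not reach the strict geodesic rule, $\beta=\infty$. There is a reason for this. The proof works for any bias of the phases, whereas under the geodesic rule a strong bias destroys the infinite strings \cite{sy,bias}. A proof for the original algorithm will have to use the distribution of the phases in an essential way.

It would also be useful to compute $\rho_*$ from eq.~(\ref{rhostar}) and compare eq.~(\ref{fraction}) with simulations. The computation requires no strings to be traced, and so avoids the cost that limited Ref.~\cite{pv} at high density.

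\begin{thebibliography}{99}

\bibitem{kibble} T. W. B. Kibble, J. Phys. {\bf A9}, 1387 (1976).

\bibitem{vv} T. Vachaspati and A. Vilenkin, Phys. Rev. {\bf D30}, 2036 (1984).

\bibitem{lectures} T. Vachaspati, ``Formation of Topological Defects'', hep-ph/9710292 (1997).

\bibitem{sf} R. J. Scherrer and J. A. Frieman, Phys. Rev. {\bf D33}, 3556 (1986).

\bibitem{nc} A. Nahum and J. T. Chalker, ``Universal statistics of vortex lines'', Phys. Rev. {\bf E85}, 031141 (2012).

\bibitem{sy} S. Sheffield and A. Yadin, ``Tricolor percolation and random paths in 3D'', Electron. J. Probab. {\bf 19} (2014); arXiv:1309.7490.

\bibitem{pv} L. Pogosian and T. Vachaspati, ``Relaxing the Geodesic Rule in Defect Formation Algorithms'', Phys. Lett. {\bf B423}, 45 (1998); hep-ph/9709317.

\bibitem{hagedorn} D. Mitchell and N. Turok, Phys. Rev. Lett. {\bf 58}, 1577 (1987); M. Sakellariadou and A. Vilenkin, Phys. Rev. {\bf D37}, 885 (1988).

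\bibitem{es} D. Elboim and A. Sly, ``Infinite cycles in the interchange process in five dimensions'', arXiv:2211.17023.

\bibitem{klippel} A. Klippel, ``Infinite cycles and the Poisson-Dirichlet law for random interchange'', arXiv:2612.42698 (2026).

\bibitem{openai} OpenAI, ``Spontaneous magnetization in the quantum Heisenberg ferromagnet'', preprint, github.com/openai/math (2026).

\bibitem{dsz} M. Disertori, T. Spencer and M. R. Zirnbauer, Commun. Math. Phys. {\bf 300}, 435 (2010).

\bibitem{gacs} P. G\'acs, J. Stat. Phys. {\bf 103}, 45 (2001).

\bibitem{rath} B. R\'ath, ``A short proof of the phase transition for the vacant set of random interlacements'', Electron. Commun. Probab. {\bf 20} (2015).

\bibitem{hp} A. E. Holroyd and J. Propp, ``Rotor walks and Markov chains'', Contemp. Math. {\bf 520}, 105 (2010).

\bibitem{hoeffding} W. Hoeffding, J. Amer. Statist. Assoc. {\bf 58}, 13 (1963).

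\bibitem{bias} T. Vachaspati, Phys. Rev. {\bf D44}, 3723 (1991); M. Hindmarsh and K. Strobl, Nucl. Phys. {\bf B437}, 471 (1995).

\end{thebibliography}

\end{document}
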